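\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sr}{\mathsf{r}}
\newcommand{\st}{\mathsf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}

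\title{Equivariant cohomology of Hassett spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Mbar_{g,K}$ be the moduli space of stable curves of genus $g$ whose markings may collide along the faces of a simplicial complex $K$, and let $\M_{g,K}$ be its locus of smooth curves. Every Hassett space is of this form. We express the equivariant Hodge--Deligne polynomials of both spaces through those of $\Mbar_{g,n}$ and $\M_{g,n}$, extending the heavy/light formulas of Kannan, Serpente and Yun to all $K$. We then lift both formulas from Euler characteristics to cohomology. For $\Mbar_{g,K}$ we obtain the integral cohomology and Chow rings as images of an explicit projector, together with an equivariant resolution. For $\M_{g,K}$ we obtain a complex which computes the cohomology in each degree and weight.
\end{abstract}

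\maketitle

\section{Introduction}

Let $K$ be a simplicial complex whose vertex set is a nonempty finite set $I$. Faces are always nonempty, and $\Pi(K)$ denotes the set of partitions of $I$ into faces. Call the pair $(g,K)$ \emph{stable} if
\[2g-2+|\pi|>0\quad\text{for all }\pi\in\Pi(K),\]
which is automatic for $g\geq1$. For each stable pair, Blankers and Bozlee \cite{BB} construct a smooth proper Deligne--Mumford stack $\Mbar_{g,K}$ of $I$-pointed nodal curves, in which a set of markings may coincide exactly when it is a face. They show that these are all the modular compactifications of $\M_{g,I}$ by nodal curves with smooth markings. Hassett's space \cite{Hassett} for weights $a_i\in(0,1]$ is the case $K=\{B:\sum_{i\in B}a_i\leq1\}$. We write $\M_{g,K}\subset\Mbar_{g,K}$ for the locus of smooth curves, and we work over $\CC$.

If $\sigma$ is an automorphism of finite order of a stack $X$, set
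\[E^\sigma_X=\sum_{i,p,q}(-1)^i\Tr\left(\sigma\mid\Gr_F^p\Gr^W_{p+q}H^i_c(X;\CC)\right)u^pv^q.\]
As $\sigma$ runs over a finite group, these traces make up the equivariant Hodge--Deligne polynomial of $X$. Kannan, Serpente and Yun \cite[Theorem A]{KSY} determined this polynomial for the heavy/light spaces $\M_{g,m|n}$ and $\Mbar_{g,m|n}$, in terms of the spaces with distinct markings. Their $K$ consists of $m$ isolated vertices and a simplex on $n$ further vertices. Our first result removes the restriction on $K$.

Write $\M_{g,\pi}\subset\Mbar_{g,\pi}$ for the usual moduli spaces with one marking for each block of $\pi$. Put
\[c_k(t)=\frac{t^{k-1}-t}{1-t},\qquad\text{so that}\quad c_1=1,\quad c_2=0,\quad c_k=-(t+\dots+t^{k-2})\ \text{ for }k\geq3.\]

\begin{mainthm}\label{A}
For every stable pair $(g,K)$ and every $\sigma\in\Aut(K)$,
\[
E^\sigma_{\M_{g,K}}=\sum_{\substack{\pi\in\Pi(K)\\ \sigma\pi=\pi}}E^\sigma_{\M_{g,\pi}},
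\qquad
E^\sigma_{\Mbar_{g,K}}=\sum_{\substack{\pi\in\Pi(K)\\ \sigma\pi=\pi}}E^\sigma_{\Mbar_{g,\pi}}\prod_{O}c_{k(O)}\left((uv)^{|O|}\right).
\]
Here $O$ runs over the orbits of $\sigma$ on the blocks of $\pi$, and $k(O)$ is the size of a block in $O$.
\end{mainthm}

For products of symmetric groups this is a change of variables. Let $\mathcal D\subset\Z_{\geq0}^r\smallsetminus\{0\}$ be downward closed and contain the unit vectors. Given $\bn=(n_1,\dots,n_r)\ne0$, take $n_i$ markings of color $i$, and let $K(\bn)$ consist of the subsets whose vector of color counts lies in $\mathcal D$. The group $S_\bn=\prod_iS_{n_i}$ acts. Let $p^{(i)}_k$ and $h^{(i)}_k$ be the power sums and complete symmetric functions in the $i$th of $r$ alphabets. Put $h_\bk=\prod_ih_{k_i}^{(i)}$, and let $p_\sigma$ be the product of power sums recording the cycle type of $\sigma\in S_\bn$. Define
\[E_X^{S_\bn}=\frac1{|S_\bn|}\sum_{\sigma\in S_\bn}E^\sigma_X\,p_\sigma,\qquad
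\mathsf b_g=\sum_nE^{S_n}_{\M_{g,n}},\qquad\overline{\mathsf b}_g=\sum_nE^{S_n}_{\Mbar_{g,n}}.\]

\begin{maincor}\label{B}
If $(g,K(\bn))$ is stable, then $E^{S_\bn}_{\M_{g,K(\bn)}}$ and $E^{S_\bn}_{\Mbar_{g,K(\bn)}}$ are the parts of multidegree $\bn$ of the plethysms
\[\mathsf b_g\circ\sum_{\bk\in\mathcal D}h_\bk\qquad\text{and}\qquad
\overline{\mathsf b}_g\circ\sum_{\bk\in\mathcal D}c_{k_1+\dots+k_r}(uv)\,h_\bk .\]
\end{maincor}

The Hassett space with $n_i$ markings of weight $a_i$ corresponds to $\mathcal D=\{\bk\neq 0:\sum a_ik_i\leq1\}$. The main theorem of \cite{KSY} is the case $\mathcal D=\{(1,0)\}\cup\{(0,k):k\geq1\}$.

Hodge--Deligne polynomials do not see products, torsion or algebraic cycles, and for open spaces they do not separate degrees. The next two theorems recover such information. Let $\sH$ denote either the integral cohomology ring or the integral Chow ring of a stack. Let $\rho\colon\Mbar_{g,I}\to\Mbar_{g,K}$ be the reduction morphism. For a face $B$ with $|B|\geq2$, let $I/B$ be $I$ with $B$ collapsed to one element, and consider the projection and the gluing map
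\[\Mbar_{g,I/B}\xleftarrow{\ \pr\ }\Mbar_{g,I/B}\times\Mbar_{0,B\sqcup\{*\}}\xrightarrow{\ \xi_B\ }\Mbar_{g,I}.\]
Let $\psi$ and $\eta$ be the cotangent classes at the node on the first and second factor. For $1\leq j\leq|B|-2$ set
\begin{equation}\label{operators}
\sr_{B,j}(\alpha)=\pr_*\left(\eta^{|B|-2-j}\,\xi_B^*\alpha\right),\qquad
\st_{B,j}(\gamma)=\xi_{B*}\left(\frac{\eta^j-(-\psi)^j}{\eta+\psi}\,\pr^*\gamma\right),
\end{equation}
where the fraction is a polynomial. Put $Q_B=\sum_j\st_{B,j}\sr_{B,j}$, and put $Q_B=\mathrm{id}$ if $|B|=1$. Finally, $\pi^+$ is the set of blocks of $\pi$ with more than one element, and $\det S$ is the top exterior power of $\Z^S$.

\begin{mainthm}\label{C}
Let $(g,K)$ be stable.
\begin{enumerate}[\rm(1)]
\item The operators $Q_B$ for disjoint faces commute, and
\[\rho^*\rho_*=\sum_{\pi\in\Pi(K)}\ \prod_{B\in\pi}Q_B.\]
\item The map $\rho^*$ identifies $\sH(\Mbar_{g,K})$ with the subring of all $\alpha\in\sH(\Mbar_{g,I})$ such that $\xi_B^*\alpha$ lies in the image of $\pr^*$ for every face $B$ with $|B|\geq3$.
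\item There is an $\Aut(K)$-equivariant exact sequence
\[0\to\sH(\Mbar_{g,K})\xrightarrow{\rho^*}\sR^0\to\sR^1\to\cdots,\qquad
\sR^s=\bigoplus_{\substack{\pi\in\Pi(K)\\|\pi^+|=s}}\ \bigoplus_{j}\sH(\Mbar_{g,\pi})(-|j|)\otimes\det\pi^+ .\]
Here $j=(j_B)_{B\in\pi^+}$ satisfies $1\leq j_B\leq|B|-2$, and $|j|=\sum j_B$. The twist $(-1)$ raises codimension by one, cohomological degree by two, and Hodge type by $(1,1)$. The differentials are signed sums of the maps $\sr_{B,j}$.
\end{enumerate}
All three statements remain true when $\Mbar_{g,K}$ is replaced by an open substack $U$, the other spaces by the preimages of $U$, and $\Aut(K)$ by the stabilizer of $U$.
\end{mainthm}

The second formula of Theorem \ref{A} is the Euler characteristic of (3). Taking $U=\M_{g,K}$ in (2) describes the integral cohomology ring of $\M_{g,K}$, with its mixed Hodge structure, inside that of an open substack of $\Mbar_{g,I}$.

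The first formula of Theorem \ref{A} also has a term-by-term lift. Let $\mathsf{GK}_{g,\pi}$ be the Getzler--Kapranov complex. It is built from the cohomology of the closed boundary strata of $\Mbar_{g,\pi}$, and it computes $\Gr^WH^*_c(\M_{g,\pi};\Q)$.

\begin{mainthm}\label{D}
Let $(g,K)$ be stable. Formula \eqref{differential} defines a differential on $\sC=\bigoplus_{\pi\in\Pi(K)}\mathsf{GK}_{g,\pi}$. The weight $k$ part $\sC_k$ of this complex satisfies
\[H^s(\sC_k)\cong\Gr^W_kH_c^{k+s}(\M_{g,K};\Q)\]
for all $k$ and $s$, as Hodge structures with an action of $\Aut(K)$.
\end{mainthm}

In Section \ref{nodegeneration} we show that two natural simplifications of Theorem \ref{D} fail, already for heavy/light spaces.

\subsection{Context}
Like the formulas of \cite{KSY}, our results take the Deligne--Mumford spaces as input. They give numerical answers whenever that input is known, for instance in genus zero and one \cite{Getzler0,Getzler1}, and in genus two in the range computed by Kiem \cite{Kiem2}. We do not treat markings of weight zero, which may meet the nodes and lead to singular moduli spaces.

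The morphism $\rho$ factors into blowups, one for each face of size at least three. Such a factorization breaks the symmetry of $K$. We therefore define the projector and the complexes without choices, and use a factorization only to check an identity or an exactness statement. The group plays no role in these checks.

\subsection{Related work}
For the all-light spaces $\Mbar_{g,0|n}$, Kiem \cite[Theorem A]{Kiem2} simplified the substitution of \cite{KSY} to $\sum_kc_k(uv)h_k$. The polynomials $c_k$ thus already appear in his work. Corollary \ref{B} says that every other choice of weights is obtained by coloring and truncating this series. Kiem \cite{Kiem1,Kiem2} and Cotti \cite{Cotti} derive the non-equivariant heavy/light formula by wall-crossing, the latter in the Grothendieck ring of varieties. For Hassett spaces and $\sigma=1$, the first formula of Theorem \ref{A} is due to Kannan, Li, Serpente and Yun \cite{KLSY}, and the same stratification proves it in general. In genus zero, see also Ceyhan \cite{Ceyhan} for Chow groups, and Bergstr\"om--Minabe \cite{BM} and Chaudhuri \cite{Chaudhuri} for equivariant computations.

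The description of a wall-crossing as a blowup goes back to Hassett \cite{Hassett}, and the idea of adding one face at a time to Alexeev and Guy \cite{AG}. Li \cite{Li} and Petersen \cite{PetersenChow} describe motives and Chow rings of iterated blowups of this kind, starting from the space that is blown up. Theorem \ref{C} goes in the opposite direction, so that only Deligne--Mumford spaces occur in the answer. Complexes indexed by set partitions are familiar for configuration spaces from work of Getzler \cite{GetzlerRes} and Petersen \cite{PetersenConf}. Theorem \ref{D} builds on the form of Deligne's weight spectral sequence used in \cite{GK,PW}.

\subsection{Outline of the paper}
Section \ref{background} fixes conventions. Section \ref{wall} studies the removal of one face from $K$. Theorems \ref{A} and \ref{C} and Corollary \ref{B} are proved in Section \ref{proofAC}, and Theorem \ref{D} in Section \ref{proofD}. Section \ref{calculations} contains examples.

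\section{Background}\label{background}

\subsection{Symmetric functions}
We follow \cite{Macdonald}. The plethysm $f\circ w$ is a $\Q[u,v]$-algebra homomorphism in $f$, and $p_\ell\circ w$ is obtained from $w$ by substituting $p_k^{(i)}\mapsto p_{k\ell}^{(i)}$, $u\mapsto u^\ell$ and $v\mapsto v^\ell$.

\begin{lem}\label{plethysm}
Let $f=\sum_n\frac1{n!}\sum_{\tau\in S_n}f(\tau)p_\tau$, where $f(\tau)\in\Q[u,v]$ is a class function, and let $w=\sum_{\bk\neq0}w_\bk(u,v)h_\bk$. The part of $f\circ w$ of multidegree $\bn$ is
\[\frac1{|S_\bn|}\sum_{\sigma\in S_\bn}p_\sigma\sum_{\sigma\pi=\pi}f(\sigma|_\pi)\prod_Ow_{\bk(O)}(u^{|O|},v^{|O|}).\]
Here $\pi$ runs over the invariant partitions of the colored set, $O$ over the orbits of blocks, and $\bk(O)$ is the color count of a block in $O$.
\end{lem}

\begin{proof}
By linearity we may take $f$ to be the characteristic of a representation $V$ of a symmetric group. Suppose first that each $w_\bk$ is the Hilbert polynomial of a bigraded vector space $W_\bk$, with trivial action. By the usual interpretation of plethysm \cite[Chapter I, Appendix A]{Macdonald}, $f\circ w$ is then the characteristic of $\bigoplus_\pi V(\pi)\otimes\bigotimes_{B\in\pi}W_{\bk(B)}$. The inner sum above is the graded trace of $\sigma$ on this space. Both sides are polynomial in the coefficients of the $w_\bk$, so the identity holds in general.
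\end{proof}

\subsection{Simplicially stable curves}
A \emph{rational tail} of a nodal curve is a connected subcurve of arithmetic genus zero attached to the rest at exactly one node. A connected projective nodal curve with smooth marked points $(x_i)_{i\in I}$ is \emph{$K$-stable} if
\begin{enumerate}[(i)]
\item its automorphism group is finite;
\item every nonempty set of coincident markings is a face of $K$;
\item the set of markings on a rational tail is never a face of $K$.
\end{enumerate}
For stable $(g,K)$, these curves form the smooth proper Deligne--Mumford stack $\Mbar_{g,K}$ \cite[Section 4]{BB}. It is open in the $I$-fold fiber power of the smooth locus of the universal curve over the stack of nodal curves. In particular, the singular curves form a normal crossings divisor.

Since $\omega(\sum x_i)$ is ample on a $K$-stable curve, all our stacks are quotients of smooth algebraic spaces by linear groups. We only push forward along proper representable morphisms. Hence the projective bundle formula, the blowup formula and transversal base change \cite{Fulton} hold for $\sH$ with integer coefficients, by equivariant approximation \cite{EG}.

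\section{Removing a face}\label{wall}

Let $(g,K)$ be stable and let $B$ be a maximal face with $|B|\geq2$. Define three complexes:
\begin{itemize}
\item $K^-=K\smallsetminus\{B\}$, on $I$;
\item $K/B$, on $I/B$, with the isolated vertex $B$ and the faces of $K$ disjoint from $B$;
\item $\partial B$, on $B\sqcup\{*\}$, with the isolated vertex $*$ and the nonempty proper subsets of $B$.
\end{itemize}
The pairs $(g,K^-)$, $(g,K/B)$ and $(0,\partial B)$ are stable. Each has fewer faces of size at least two than $K$, and all our inductions are on this number. According to whether $B$ is a block, we have
\begin{equation}\label{split}
\Pi(K)=\Pi(K^-)\sqcup\Pi(K/B).
\end{equation}
Set
\[X=\Mbar_{g,K},\qquad X^-=\Mbar_{g,K^-},\qquad Z=\Mbar_{g,K/B},\qquad P=\Mbar_{0,\partial B},\qquad N=|B|-2.\]
A $\partial B$-stable curve is smooth, since otherwise one side of a node would violate (iii). So $P$ parametrizes nonconstant maps $B\to\mathbb A^1$ up to affine transformations. That is, $P=\PP(\CC^B/\CC)\cong\PP^N$, and the cotangent class $\eta$ at $*=\infty$ is the hyperplane class.

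The following is well known for weight data \cite{Hassett,AG}. We include the proof for general $K$.

\begin{prop}\label{blowup}
The locus in $X$ where all markings in $B$ coincide is $Z$, and the blowup of $X$ along $Z$ is $X^-$. The exceptional divisor is the gluing map $\iota\colon Z\times P\to X^-$, and its normal bundle has first Chern class $-\psi-\eta$. The blowdown $\beta\colon X^-\to X$ collapses the rational tail with marking set $B$, if there is one.
\end{prop}

\begin{proof}
Since $B$ is maximal, no further marking can join a point that carries $B$. For the same reason, a set containing $B$ is a face of $K$ if and only if its image is a face of $K/B$. This identifies the locus with $Z$. It is a diagonal in a fiber power of a smooth curve, so its normal bundle is $\mathbb T\otimes(\CC^B/\CC)$, where $\mathbb T$ is the tangent line at the marking $B$. Thus the exceptional divisor of $Y=\mathrm{Bl}_ZX$ is $Z\times P$, with normal bundle $\mathbb T\boxtimes\mathcal O(-1)$.

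Pull the universal curve back to $Y$, fix $i_0\in B$, and blow up $x_{i_0}(Z\times P)$. Locally, choose an equation $\epsilon$ of $Z\times P$ and a fiber coordinate $t$ vanishing along $x_{i_0}$. Then $t(x_i)=\epsilon y_i$ for $i\in B$, where $y_{i_0}=0$ and the $y_i$ have no common zero. Blowing up the ideal $(t,\epsilon)$ gives a family of nodal curves. Its fibers over $Z\times P$ acquire a tail $\PP^1$, attached at $\infty$ and marked at the points $y_i$. All fibers are $K^-$-stable, so we obtain a birational morphism $Y\to X^-$ which restricts to the gluing map.

A $K^-$-stable curve either lies in $X\smallsetminus Z$ or has a unique rational tail with marking set $B$. Such a tail is irreducible, because all proper subsets of $B$ are faces. It is therefore a point of $P$, and it has no automorphisms. Collapsing it gives a point of $Z$. Hence $Y\to X^-$ is bijective on isomorphism classes of points and on automorphism groups. Both stacks are smooth and proper, so it is an isomorphism by Zariski's main theorem.
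\end{proof}

Composing blowdowns gives the representable birational morphism $\rho\colon\Mbar_{g,I}\to\Mbar_{g,K}$. On families of curves it collapses the maximal rational tails whose marking sets are faces. A contraction of rational tails is determined by the curves it collapses and commutes with base change. So $\rho$ is independent of the order of the blowdowns and is $\Aut(K)$-equivariant.

For $\pi\in\Pi(K)$, attach a rational tail marked by $B'$ at each marking $B'\in\pi^+$, and apply $\rho$. The tails are collapsed, so the result does not depend on them. This defines
\[\rho_\pi\colon\Mbar_{g,\pi}\to\Mbar_{g,K}.\]
The preimages in Theorem \ref{C} are taken under these maps.

Define $\bar\sr_j\colon\sH(X^-)\to\sH(Z)$ and $\bar\st_j\colon\sH(Z)\to\sH(X^-)$ by the formulas \eqref{operators}, with $\iota$ in place of $\xi_B$.

\begin{lem}\label{onewall}
We have $\beta^*\beta_*=\mathrm{id}+\sum_{j=1}^N\bar\st_j\bar\sr_j$, and the following sequences are exact:
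\begin{gather}
0\to\sH(X)\xrightarrow{\beta^*}\sH(X^-)\xrightarrow{(\bar\sr_j)}\bigoplus_{j=1}^N\sH(Z)(-j)\to0,\label{seq1}\\
0\to\sH(X)\to\sH(X^-)\oplus\sH(Z)\xrightarrow{\iota^*-\pr^*}\sH(Z\times P)\to0.\label{seq2}
\end{gather}
\end{lem}

\begin{proof}
We have $\sH(Z\times P)=\sH(Z)[\eta]/(\eta^{N+1})$. By the blowup formula, every $\alpha\in\sH(X^-)$ can be written uniquely as $\beta^*\gamma+\iota_*w(\eta)$, where $w$ is a polynomial of degree less than $N$ over $\sH(Z)$. Moreover $\beta_*\alpha=\gamma$. By Proposition \ref{blowup}, $\iota^*\alpha$ is the polynomial
\[f(\eta)=\gamma|_Z-(\eta+\psi)w(\eta),\]
which has degree at most $N$. For $j\geq 1$, its coefficient of $\eta^j$ is $\bar\sr_j(\alpha)$. Therefore
\[-w(\eta)=\frac{f(\eta)-f(-\psi)}{\eta+\psi}=\sum_{j=1}^N\frac{\eta^j-(-\psi)^j}{\eta+\psi}\,\bar\sr_j(\alpha).\]
Applying $\iota_*$ gives the formula for $\beta^*\beta_*$. The coefficients of $\eta,\dots,\eta^N$ in $f$ depend only on $w$, through a triangular matrix with diagonal entries $-1$. This proves \eqref{seq1}. The sequence \eqref{seq2} follows, since $\pr^*$ is an isomorphism onto the constant polynomials.
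\end{proof}

Let $\rho_-$, $\rho_Z$ and $\rho_P$ be the reduction morphisms with targets $X^-$, $Z$ and $P$.

\begin{lem}\label{lift}
For $1\leq j\leq N$,
\[\rho_-^*\,\bar\st_j=\st_{B,j}\,\rho_Z^*,\qquad
\bar\sr_j\,\rho_{-*}=\rho_{Z*}\,\sr_{B,j},\qquad
\sr_{B,j}\,\rho_-^*=\rho_Z^*\,\bar\sr_j.\]
\end{lem}

\begin{proof}
Consider a node cutting off a rational tail marked by $B$. A rational tail containing this node contains one of its two sides. Its marking set therefore contains $B$, or else $g=0$ and it contains $I\smallsetminus B$. In neither case is it a face of $K^-$; in the second case this is by stability of $(g,K)$. So the contraction defining $\rho_-$ is an isomorphism near the node, and it acts on the two sides as $\rho_Z$ and $\rho_P$. It follows that
\[\rho_-\circ\xi_B=\iota\circ(\rho_Z\times\rho_P),\]
that $\psi$ and $\eta$ pull back to $\psi$ and $\eta$, and that a smoothing parameter of the node pulls back to a smoothing parameter. The last fact says that this square is cartesian and transversal. Hence
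\[\rho_-^*\iota_*=\xi_{B*}(\rho_Z\times\rho_P)^*,\qquad\iota^*\rho_{-*}=(\rho_Z\times\rho_P)_*\xi_B^*.\]
Together with the projection formula, these give the first two identities. Since $\rho_P$ is birational, we have $\pr_*(\rho_Z\times\rho_P)^*=\rho_Z^*\pr_*$, which gives the third.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{C}}\label{proofAC}

We use the notation \eqref{operators} on any Deligne--Mumford space whose marking set contains $B$.

\begin{lem}\label{commute}
If $B$ and $B'$ are disjoint faces, then each of $\sr_{B,j}$ and $\st_{B,j}$ commutes with each of $\sr_{B',j'}$ and $\st_{B',j'}$.
\end{lem}

\begin{proof}
The divisors $\xi_B$ and $\xi_{B'}$ meet transversally along
\[\Mbar_{g,(I/B)/B'}\times\Mbar_{0,B\sqcup\{*\}}\times\Mbar_{0,B'\sqcup\{*\}},\]
where the first factor exists because $(g,K)$ is stable. Cotangent classes restrict to cotangent classes under gluing. By base change and the projection formula, the composite of the two operators in either order has the same description: pull back to this product, multiply by the two polynomials in cotangent classes from \eqref{operators}, and push forward to the target.
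\end{proof}

We can now define the differential of $\sR=\sR(K)$. Suppose that $\pi'\in\Pi(K)$ is obtained from $\pi$ by merging some singleton blocks into one new block $B$, and that $j'$ extends $j$. The component from the summand $(\pi,j)$ to the summand $(\pi',j')$ is
\[\alpha\otimes\omega\longmapsto\sr_{B,j'_B}(\alpha)\otimes(B\wedge\omega).\]
All other components are zero. The differential squares to zero by Lemma \ref{commute}. It involves no choices, so it commutes with $\Aut(K)$. With the stated twists it preserves degrees and Hodge structures.

\begin{proof}[Proof of Theorem \ref{C}]
If all faces are singletons, there is nothing to prove. Otherwise choose $B$ as in Section \ref{wall}, and assume the theorem for $K^-$ and $K/B$.

(1) The commutation is Lemma \ref{commute}. Since $\rho=\beta\circ\rho_-$, Lemmas \ref{onewall} and \ref{lift} give
\[\rho^*\rho_*=\rho_-^*\rho_{-*}+\sum_{j=1}^N\st_{B,j}\,\rho_Z^*\rho_{Z*}\,\sr_{B,j}.\]
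By induction, the first term is the required sum over $\Pi(K^-)$. Also by induction, $\rho_Z^*\rho_{Z*}$ is the sum over $\Pi(K/B)$ of products of operators $Q_{B'}$ with $B'$ disjoint from $B$. Moving these past $\sr_{B,j}$ turns the second term into $\sum_{\pi\ni B}\prod_{B'\in\pi}Q_{B'}$. Now apply \eqref{split}.

(2) The ring homomorphism $\rho^*$ is injective because $\rho_*\rho^*=\mathrm{id}$. For each face $B'$ the map $\rho\circ\xi_{B'}$ factors through $\pr$, so the image of $\rho^*$ satisfies the stated condition. Conversely, suppose $\alpha$ satisfies it. For $j\geq1$ we have $\pr_*\eta^{|B'|-2-j}=0$ for dimension reasons, so $\sr_{B',j}(\alpha)=0$. Thus $Q_{B'}\alpha=0$ whenever $|B'|\geq2$, and (1) gives $\alpha=\rho^*\rho_*\alpha$.

(3) The summands with $B\in\pi$ form a subcomplex. By \eqref{split} we get a short exact sequence of complexes
\[0\to\bigoplus_{j=1}^N\sR(K/B)(-j)[-1]\to\sR(K)\to\sR(K^-)\to0.\]
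By induction, $\sR(K^-)$ and $\sR(K/B)$ have cohomology only in degree zero, where it is $\rho_-^*\sH(X^-)$ and $\rho_Z^*\sH(Z)$. So $H^s(\sR(K))=0$ for $s\geq2$, and there is an exact sequence
\[0\to H^0(\sR(K))\to\sH(X^-)\to\bigoplus_{j=1}^N\sH(Z)(-j)\to H^1(\sR(K))\to0.\]
The middle map is $(\bar\sr_j)$, by the last identity of Lemma \ref{lift}. Comparing with \eqref{seq1} gives $H^1(\sR(K))=0$ and $H^0(\sR(K))=\rho^*\sH(X)$.

Finally, every morphism used here and in Section \ref{wall} is a morphism over $\Mbar_{g,K}$, and blowups and transversality are preserved by restriction to open substacks. The same induction therefore proves the statements for $U$, with the inductive hypothesis applied to the preimages of $U$ in $X^-$ and $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The locus in $\M_{g,K}$ with exactly $\ell$ distinct marked points is locally closed and invariant. It is the disjoint union of the $\M_{g,\pi}$ with $\pi\in\Pi(K)$ and $|\pi|=\ell$. Only the components fixed by $\sigma$ contribute to a trace, so additivity of $E^\sigma$ gives the first formula.

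For the second, take the alternating sum of the traces of $\sigma$ in Theorem \ref{C}(3), with complex coefficients. The summand $(\pi,j)$ is fixed exactly when $\sigma\pi=\pi$ and $j$ is constant on each orbit $O\subset\pi^+$. Such an orbit contributes $(-1)^{|O|}$ to $(-1)^s$, and $(-1)^{|O|-1}$ to the action on $\det\pi^+$. Summing over the value of $j$ on $O$ therefore gives the factor
\[-\sum_{j=1}^{k(O)-2}(uv)^{j|O|}=c_{k(O)}\left((uv)^{|O|}\right).\]
Orbits of singletons contribute $c_1=1$.
\end{proof}

Corollary \ref{B} follows from Theorem \ref{A} and Lemma \ref{plethysm}, with $w_\bk=0$ for $\bk\notin\mathcal D$. To compare it with \cite[Theorem A]{KSY}, apply the first formula of Theorem \ref{A} to $\M_{0,\partial B}=\PP^{|B|-2}$. This gives
\[\left(p_1-\frac{\partial\mathsf b_0}{\partial p_1}\right)\circ\sum_{k\geq1}h_k=h_1+\sum_{k\geq2}\left(1-E_{\PP^{k-2}}\right)h_k=\sum_{k\geq1}c_k(uv)h_k.\]
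The left side is the substitution made for the light markings in \cite{KSY}, and the right side is its form in \cite{Kiem2}.

\section{Proof of Theorem \ref{D}}\label{proofD}

In this section cohomology has rational coefficients. A \emph{$K$-graph} is a stable graph $\Gamma$ of genus $g$ whose legs are labelled by the blocks of some $\pi\in\Pi(K)$. Let $\Mbar_\Gamma$ be the product of the Deligne--Mumford spaces at its vertices, and set
\[\sC^s_k=\bigoplus_{|E(\Gamma)|=s}\left(\det E(\Gamma)\otimes H^k(\Mbar_\Gamma)\right)^{\Aut\Gamma},\]
the sum being over isomorphism classes of $K$-graphs. The terms with a given $\pi$ make up $\mathsf{GK}_{g,\pi}$. We view an element as a rule $\Gamma\mapsto\alpha_\Gamma$ compatible with isomorphisms.

Call an edge \emph{light} if it cuts off a subgraph of total genus zero in which the union of the leg labels is a face $B$. By stability of $(g,K)$, at most one side of an edge has this property, and we call it the outer side. Every edge on the outer side of a light edge is light. A light edge $e$ is \emph{prunable} if its outer side is a single vertex. In that case, deleting this vertex and turning $e$ into a leg labelled $B$ gives a $K$-graph $\Gamma\backslash e$ and a projection $\pr_e\colon\Mbar_\Gamma\to\Mbar_{\Gamma\backslash e}$. Contracting any edge $e$ gives a gluing map $\xi_e\colon\Mbar_\Gamma\to\Mbar_{\Gamma/e}$. Neither operation changes which of the other edges are light. Define
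\begin{equation}\label{differential}
(d\alpha)_\Gamma=\sum_{e\in E(\Gamma)}e\wedge\xi_e^*\alpha_{\Gamma/e}\ -\sum_{e\text{ prunable}}e\wedge\pr_e^*\alpha_{\Gamma\backslash e}.
\end{equation}
The first sum is the Getzler--Kapranov differential.

\begin{lem}
We have $d^2=0$.
\end{lem}

\begin{proof}
A term of $(d^2\alpha)_\Gamma$ contracts or prunes an edge $e$, and then an edge $f$. If both operations are available in $\Gamma$, they commute, and the two orders cancel because $e\wedge f=-f\wedge e$. In the remaining terms, $f$ is pruned although it is not prunable in $\Gamma$. Then the outer side of $f$ consists of two vertices joined by $e$, and $e$ is prunable. Whether we contract or prune $e$ before pruning $f$, we reach the same graph by the same morphism. These two terms have opposite signs.
\end{proof}

Let $\sL(g,K)$ be the quotient complex of $\sC$ obtained by restricting rules to graphs all of whose edges are light. Its degree zero term is $\bigoplus_\pi H^*(\Mbar_{g,\pi})$.

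\begin{prop}\label{light}
The map $(\rho_\pi^*)_\pi$ identifies $H^*(\Mbar_{g,K})$ with $H^0(\sL(g,K))$, and $H^s(\sL(g,K))=0$ for $s>0$.
\end{prop}

\begin{proof}
This is clear if all faces are singletons. Otherwise choose $B$ as in Section \ref{wall}. A graph with only light edges is of exactly one of three types:
\begin{enumerate}[(a)]
\item $B$ is the label of a leg;
\item $B$ is the union of the labels on the outer side of an edge $e_B$, which is then unique;
\item neither of these holds.
\end{enumerate}
By maximality of $B$, the leg in (a) and the edge in (b) do not lie on the outer side of another edge. So the graphs of type (a) are those of $\sL(g,K/B)$, and the graphs of type (c) are those of $\sL(g,K^-)$. Cutting $e_B$ identifies graphs of type (b) with pairs of graphs for $\sL(g,K/B)$ and $\sL(0,\partial B)$. Contracting $e_B$ leads to type (c), and pruning it leads to type (a). All other operations preserve the type. The K\"unneth formula thus gives a short exact sequence of complexes
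\[0\to\big(\sL(g,K/B)\otimes\sL(0,\partial B)\big)[-1]\to\sL(g,K)\to\sL(g,K^-)\oplus\sL(g,K/B)\to0.\]
By induction, $H^s(\sL(g,K))=0$ for $s\geq2$, and we have an exact sequence
\[0\to H^0(\sL(g,K))\to H^*(X^-)\oplus H^*(Z)\to H^*(Z\times P)\to H^1(\sL(g,K))\to0.\]
To compute the middle map on $(\alpha,\gamma)$, evaluate \eqref{differential} on a graph whose only edge is $e_B$. Let its two sides be labelled by $\pi'\in\Pi(K/B)$ and $\pi''\in\Pi(\partial B)$. By the commutative square in the proof of Lemma \ref{lift}, the value is
\[e_B\otimes(\rho_{\pi'}\times\rho_{\pi''})^*(\iota^*\alpha-\pr^*\gamma).\]
So the middle map is $\iota^*-\pr^*$, and \eqref{seq2} completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
The dual graphs of $K$-stable curves are the stable graphs $\Delta$ with legs $I$ and no light edges. For a vertex $w$ of $\Delta$, of genus $g_w$, let $K_w$ be the restriction of $K$ to the legs at $w$, with an isolated vertex added for each half-edge at $w$. Each $(g_w,K_w)$ is stable, and we put $X_\Delta=\prod_w\Mbar_{g_w,K_w}$.

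A curve glued along $\Delta$ is $K$-stable if and only if its pieces are $K_w$-stable. Indeed, a rational tail containing a gluing node contains a whole side of the corresponding edge, so its markings never form a face. A tail of one piece that contains a half-edge marking and is marked by a face of $K_w$ would have infinitely many automorphisms. All other tails, and all collisions, are the same for the curve and for its pieces.

It follows that the stacks $[X_\Delta/\Aut\Delta]$ are the normalized closed strata of the normal crossings divisor $\Mbar_{g,K}\smallsetminus\M_{g,K}$. Consider the complex
\[\sG^s_k=\bigoplus_{|E(\Delta)|=s}\left(\det E(\Delta)\otimes H^k(X_\Delta)\right)^{\Aut\Delta},\qquad(d\alpha)_\Delta=\sum_ee\wedge\xi_e^*\alpha_{\Delta/e}.\]
This is the first page of Deligne's weight spectral sequence, which degenerates at the second page. So $H^s(\sG_k)=\Gr^W_kH_c^{k+s}(\M_{g,K})$; see \cite[\S3.2]{Deligne}, and \cite[\S2]{PW} for this form on stacks. It remains to construct an equivariant quasi-isomorphism $\phi\colon\sG\to\sC$ of complexes of Hodge structures.

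Given a $K$-graph $\Gamma$, contract its light edges and replace each leg $B$ by one leg for each element of $B$. Call the resulting dual graph $\bar\Gamma$. If $\Gamma$ has no light edges, the maps $\rho_\pi$ at the vertices give $\rho_\Gamma\colon\Mbar_\Gamma\to X_{\bar\Gamma}$, and we set $(\phi\alpha)_\Gamma=\rho_\Gamma^*\alpha_{\bar\Gamma}$. Otherwise we set $(\phi\alpha)_\Gamma=0$. This map is equivariant and respects Hodge structures.

We check that $d\phi=\phi d$ on each $\Gamma$. If $\Gamma$ has no light edge, this holds because reduction commutes with gluing at a node that lies in no collapsed tail. If $\Gamma$ has exactly one light edge $e$, then $e$ is prunable. Only its two terms in \eqref{differential} can be nonzero, and they cancel because $\rho_{\Gamma/e}\circ\xi_e=\rho_{\Gamma\backslash e}\circ\pr_e$. If $\Gamma$ has two or more light edges, all terms vanish.

Filter both complexes by the rules supported on graphs with at least $s$ edges that are not light. These filtrations are finite and are preserved by $\phi$. The graded differential vanishes on $\sG$, and on $\sC$ it involves only light edges. A $K$-graph $\Gamma$ with an isomorphism $\bar\Gamma\cong\Delta$ amounts to a $K_w$-graph with only light edges for each vertex $w$ of $\Delta$. Hence the associated graded of $\phi$ is the direct sum of the maps
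\[\Big(\det E(\Delta)\otimes\bigotimes_wH^*(\Mbar_{g_w,K_w})\Big)^{\Aut\Delta}\longrightarrow\Big(\det E(\Delta)\otimes\bigotimes_w\sL(g_w,K_w)\Big)^{\Aut\Delta}.\]
These are quasi-isomorphisms by Proposition \ref{light}, because tensor products and invariants of finite groups are exact over $\Q$. So $\phi$ is a quasi-isomorphism.
\end{proof}

\section{Calculations}\label{calculations}

\subsection{Two simplifications that fail}\label{nodegeneration}
One might hope for a substitution, independent of $g$, that computes the compactly supported Poincar\'e polynomials $P_c$ of the open heavy/light spaces. It would give
\[P_c(\M_{g,m|2})=P_c(\M_{g,m+2})+\lambda\,P_c(\M_{g,m+1})\]
for a fixed $\lambda$. For $(g,m)=(0,2)$ this reads $t+t^2=(2t+t^2)+\lambda$. For $(g,m)=(1,0)$ it reads $t^2+t^4=t^4+\lambda t^2$. These are incompatible.

One might next hope to replace each $\mathsf{GK}_{g,\pi}$ in Theorem \ref{D} by its cohomology, keeping only the boundary maps between adjacent strata. This also fails.

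\begin{prop}
For $\M_{g,K}=\M_{1,0|4}$, the spectral sequence $\bigoplus_\pi H^*_c(\M_{1,\pi};\Q)\Rightarrow H_c^*(\M_{1,0|4};\Q)$ of the filtration by $|\pi|$ does not degenerate at $E_2$.
\end{prop}

\begin{proof}
Each of the seven partitions with two blocks contributes $H^4_c(\M_{1,2})=\Q$. These classes survive to $E_2$, because $H^3_c(\M_{1,1})=0$ and $H^5_c(\M_{1,3})\cong H_1(\M_{1,3})=0$.

On the other hand, $\M_{1,0|4}$ is the third fiber power of the universal elliptic curve. Let $\mathbb V$ be the standard local system on $\M_{1,1}$. Odd exterior powers of $\mathbb V^{\oplus3}$ have no cohomology, because of the elliptic involution. The Leray spectral sequence therefore gives $H^4_c(\M_{1,0|4})=H^2_c(\M_{1,1};\bigwedge^2\mathbb V^{\oplus3})$. Its dimension is that of the coinvariants $\bigwedge^2\mathbb V\otimes\mathrm{Sym}^2\Q^3$, which is six.
\end{proof}

\subsection{Weight zero}
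For $g\geq2$, Chan, Faber, Galatius and Payne \cite{CFGP} give explicit rational numbers $\gamma_{g,\mathbf a}$, almost all zero, such that
\[\mathsf b_g|_{u=v=0}=\sum_{\mathbf a}\gamma_{g,\mathbf a}\prod_{d\geq1}(1+p_d)^{a_d}.\]
Here $\mathbf a$ runs over finitely supported integer sequences. By Corollary \ref{B}, the series for arbitrary weights is obtained by replacing $p_d$ with $\sum_{\bk\in\mathcal D}p_d\circ h_\bk$. For heavy/light spaces a closed formula is asked for in \cite{KSY}, and one can be read off from this series.

\begin{prop}
Let $g\geq2$, and let $\sigma\in S_m$ and $\tau\in S_n$ have $m_d$ and $n_d$ cycles of length $d$. Then, with $0^0=1$,
\[E^{(\sigma,\tau)}_{\M_{g,m|n}}(0,0)=\sum_{\mathbf a}\gamma_{g,\mathbf a}\prod_{d}d^{m_d}\,m_d!\binom{a_d}{m_d}\prod_{\ell}\Big(\sum_{d\mid\ell}d(a_d-m_d)\Big)^{n_\ell}.\]
\end{prop}

\begin{proof}
The substitution sends $1+p_d$ to $p_d^{(1)}+\exp(\sum_kp^{(2)}_{dk}/k)$. In the image of $\prod_d(1+p_d)^{a_d}$, the coefficient of $\prod_d(p_d^{(1)})^{m_d}$ is
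\[\prod_d\binom{a_d}{m_d}\cdot\exp\Big(\sum_\ell\frac{p_\ell^{(2)}}{\ell}\sum_{d\mid\ell}d(a_d-m_d)\Big).\]
Take the coefficient of $\prod_\ell(p_\ell^{(2)})^{n_\ell}$ and multiply by the order of the centralizer of $(\sigma,\tau)$.
\end{proof}

\subsection{Sample data}
Getzler's computation of $\overline{\mathsf b}_1$ \cite{Getzler1} and Corollary \ref{B} give the equivariant Hodge polynomial of every Hassett space of genus one. For four markings of weight $1/3$, with $q=uv$, it is
\[(1+3q+5q^2+3q^3+q^4)s_4+(q+2q^2+q^3)(s_{3,1}+s_{2,2}).\]
Table \ref{table} treats six markings of equal weight. Its first row is $\Mbar_{1,6}$, and its last row agrees with the values for $\Mbar_{1,0|6}$ in \cite{KSY}.

\begin{table}[ht]
\begin{tabular}{|c|cccc|}
\hline
weight&$b_0$&$b_2$&$b_4$&$b_6$\\\hline
$1$ or $1/2$&1&58&421&756\\
$1/3$&1&38&191&316\\
$1/4$&1&23&101&166\\
$1/5$&1&17&83&142\\
$1/6$&1&16&81&140\\\hline
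\end{tabular}
\medskip
\caption{Betti numbers of genus one Hassett spaces with six markings of equal weight. The odd Betti numbers vanish, and $b_{12-i}=b_i$.}
\label{table}
\end{table}

\end{document}
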